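# Regular and exceptional poles for $L$-series attached to split Bessel models of $\mathrm{GSpin}(2n+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A split Bessel model of an irreducible representation of the $p$-adic group $\mathrm{GSpin}(2n+1)$ defines zeta integrals, which for $n=2$ are those of Piatetskii-Shapiro. For every $n\geq2$ and every such representation, generic or not, we show that their $L$-factor is the standard $L$-factor. We determine its regular, subregular and exceptional parts.

## 1 Introduction

Let $\Pi$ be an irreducible smooth representation of $G=\mathrm{GSpin}(2n+1,k)$, where $n\geq2$ and $k$ is a finite extension of $\mathbb Q_p$. A split Bessel model $(\Lambda,\psi)$ of $\Pi$ and a smooth character $\mu$ of $k^\times$ give rise to zeta integrals over $\mathrm{GSpin}(4,k)$, and thus to a local factor
$$L^{\mathrm{PS}}(s,\Pi,\mu,\Lambda)=L(s,\mu\otimes M)\;L^{\mathrm{PS}}_{\mathrm{sreg}}(s,\Pi,\mu,\Lambda)\;L^{\mathrm{PS}}_{\mathrm{ex}}(s,\Pi,\mu,\Lambda).$$
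Here $M$ is the module of Bessel functions along a one-dimensional torus. The product of the first two terms is the regular factor. For $n=2$ we have $G=\mathrm{GSp}(4,k)$, and $L^{\mathrm{PS}}$ is the spinor factor of Piatetskii-Shapiro [PS97].

The case $n=2$ is known. Rösner and Weissauer computed the Bessel modules and showed that the regular factor is the same for all split Bessel models [RW17]. The subregular and exceptional poles were found in [RW18] and [W17], and the full factor is that of the Langlands parameter. These proofs go through the list of irreducible representations of $\mathrm{GSp}(4,k)$. For generic $\Pi$, Loeffler [L20] translated the subregular poles into a condition on the parameter and applied this to $\mathrm{GSp}(4)\times\mathrm{GL}(2)$; see also Cheng [C21]. In higher rank, Rankin–Selberg integrals with Bessel models go back to [GPSR97]. For $\mathrm{GSpin}$ groups, see [Y25b] for such integrals, [Y25a] for uniqueness of Bessel models and [X25] for unramified Bessel functions. We know of no determination of the factors above for general $\Pi$ when $n>2$.

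Our main result, theorem 2.1, settles all $n\geq2$. The factor $L^{\mathrm{PS}}(s,\Pi,\mu,\Lambda)$ equals the standard factor $L(s,\Pi\times\mu)$, and the regular factor is independent of the split Bessel model. The subregular and exceptional factors depend only on two multiplicities in the Langlands data, see table 1. This also determines $M$. As a by-product, Loeffler's theorem on non-cuspidal $\mathrm{GL}(2)$-twists extends to all $n$ (corollary 6.2).

The proof uses no case-by-case classification. We replace $\Pi$ by an induced representation, let the Bessel character vary, and exploit a Weyl group symmetry of the resulting functions of two variables. Several tools are borrowed:

- The use of affine linear groups follows [RS16] and [RW17].
- Root exchange [GRS99] was applied to split Bessel models in [ILM17, §4].
- For $n=2$, the link with $\mathrm{GL}(2)$-twists is from [LPSZ21, §8], and the role of the Steinberg twist is from [L20].
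- Sections supported in the open cell are used as in [JPSS83, §9], and deformation of the inducing data as in [CPS17].

In two respects [RW17] contains more for $n=2$. It allows odd characteristic, whereas we quote results of Shahidi in characteristic zero. It also describes the finite-dimensional kernel of the map from the Bessel module onto $M$, which does not affect the zeta integrals and is not studied here.

## 2 Preliminaries

Let $\mathfrak o$ be the ring of integers of $k$, $\varpi$ a prime element, $\nu=|\cdot|$, and $\psi$ a non-trivial additive character. We use the following notation:

1. $G_n=\mathrm{GSpin}(2n+1,k)$ has cocharacters $e_0,\dots,e_n$ and roots $\pm\varepsilon_i\pm\varepsilon_j,\pm\varepsilon_i$ with $\langle\varepsilon_i,e_j\rangle=\delta_{ij}$ [AS06]. The center is $e_0(k^\times)$, and the reflection in $\varepsilon_i$ sends $e_i$ to $e_0-e_i$. We put $\varepsilon_{n+1}=0$.
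2. $U_\gamma$ is the root group of $\gamma$, and $U$ is the standard maximal unipotent subgroup with its generic character $\psi$.
3. $\mathrm{sim}$ is the character of $G_n$ with $\mathrm{sim}(e_0(a))=a^2$ and $\mathrm{sim}(e_i(a))=a$ for $i>0$.
4. $\delta\rtimes\sigma$ is normalized induction from $\mathrm{GL}(d)\times G_{n-d}$, where $\mathrm{GL}(d)$ belongs to $e_1,\dots,e_d$. The Steinberg representation of $\mathrm{GL}(2)$ twisted by $\xi$ is $\mathrm{St}(\xi)$.
5. $\omega$ is the central character. For representations of $\mathrm{GL}(d)$ we put $\delta^*=\omega\otimes\delta^\vee$. Thus $\rho^*=\omega/\rho$ for characters.
6. $\operatorname{Re}\delta$ is the real number for which $\nu^{-\operatorname{Re}\delta}\delta$ has unitary central character.
7. $\mathfrak X$ is the complex variety of smooth characters of $k^\times$. For a finite multiset $\Delta$ in $\mathfrak X$, the regular function $D_\Delta(\chi)=\prod_{\xi\in\Delta}L(0,\xi/\chi)^{-1}$ has divisor $\Delta$.

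Everything below is compatible with twists by characters of $\mathrm{sim}$, so we assume that $\omega$ is unitary.

### 2.1 Bessel data

Let $G'\cong G_{n-1}$ be the subgroup of $G=G_n$ belonging to $\varepsilon_2,\dots,\varepsilon_n$. Let $N$ be generated by $U\cap G'$ and the groups $U_{\varepsilon_j\pm\varepsilon_1}$ for $j\geq2$. Extend $\psi$ from $U\cap G'$ to $N$, trivially on the latter groups. A character $\rho$ of $k^\times$ defines the character $\Lambda(e_0(c)e_1(a))=\omega(c)\rho(a)$ of $\widetilde T=e_0(k^\times)e_1(k^\times)$. Up to conjugation, $\widetilde TN$ is the usual split Bessel subgroup. A *Bessel functional for $\rho$* is a linear form $\ell$ that transforms under $\widetilde TN$ by $(\Lambda,\psi)$.

Let $w\in G$ lift the isometry which interchanges the basis vectors of weights $\pm\varepsilon_1$ and is $-1$ on their orthogonal complement. It centralizes $G'$, preserves $(N,\psi)$ and represents the reflection in $\varepsilon_1$. Thus $\ell\circ w$ is a Bessel functional for $\rho^*$.

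### 2.2 Zeta integrals

The subgroup $H\cong\mathrm{GSpin}(4,k)$ generated by $e_0,e_1,e_2$ and the $U_{\pm\varepsilon_1\pm\varepsilon_2}$ is identified with the group of pairs $(h_1,h_2)$ in $\mathrm{GL}(2)^2$ of equal determinant. We arrange that
$$e_0(c)=(c,c),\quad e_1(a)=(\mathrm{diag}(1,a),\mathrm{diag}(a,1)),\quad e_2(b)=(\mathrm{diag}(b,1),\mathrm{diag}(b,1)),$$
and that $w$ interchanges the factors. The upper unipotent subgroup is $N_H=U_{\varepsilon_2-\varepsilon_1}U_{\varepsilon_2+\varepsilon_1}$. The standard $\mathrm{GL}(2)\subseteq G$ is embedded by $g\mapsto(\iota g\iota,\mathrm{diag}(\det g,1))$, where $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Put $X'=\prod_{j=3}^nU_{\varepsilon_j-\varepsilon_2}$ and $\ell^\natural(v)=\int_{X'}\ell(xv)\,dx$. The integrand has compact support by lemma 3.1. The form $\ell^\natural$ is $N_H$-invariant, since the commutators of $X'$ with $N_H$ lie in the kernel of $\psi$ in $N$. For a Schwartz function $\Phi$ on $k^2\times k^2$ define
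$$Z^{\mathrm{PS}}(s,v,\Phi,\mu)=\int_{N_H\backslash H}\ell^\natural(hv)\,\Phi\big((0,1)h_1,(0,1)h_2\big)\,(\mu\nu^{s+1/2})(\mathrm{sim}\,h)\,dh .\tag{1}$$
For $n=2$ the group $X'$ is trivial and (1) is the integral of [PS97].

Let $L^{\mathrm{PS}}$ be the $L$-factor that generates the span of all integrals (1). Let $L^{\mathrm{PS}}_{\mathrm{reg}}$ be defined likewise under the condition $\Phi(0)=0$. Let $M$ be the space of functions $f(b)=|b|^{1/2-n}\ell(e_2(b)v)$ on $k^\times$, and let $L(s,\mu\otimes M)$ generate the span of the integrals $\int f(b)\mu(b)|b|^sd^\times b$. The existence of these factors is part of the theorem. Finally put
$$L^{\mathrm{PS}}_{\mathrm{ex}}=L^{\mathrm{PS}}/L^{\mathrm{PS}}_{\mathrm{reg}},\qquad L^{\mathrm{PS}}_{\mathrm{sreg}}=L^{\mathrm{PS}}_{\mathrm{reg}}/L(s,\mu\otimes M).$$

### 2.3 The $L$-factors

By the Langlands classification, every irreducible $\Pi$ is a quotient of a representation
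$$I=\delta_1\times\dots\times\delta_l\rtimes\pi,\qquad \operatorname{Re}\delta_1\geq\dots\geq\operatorname{Re}\delta_l\geq0,\tag{2}$$
with essentially square-integrable $\delta_i$ and square-integrable $\pi$. If $\Pi$ has a split Bessel model, then $\pi$ is generic, see section 4.1. The standard $L$-factor is
$$L(s,\Pi\times\mu)=L(s,\pi\times\mu)\prod_iL(s,\delta_i\mu)L(s,\delta_i^*\mu),$$
with Shahidi's factor for $\pi$ and the Godement–Jacquet factors for the $\delta_i$.

Let $m_1(\rho)$ be the number of occurrences of the character $\nu^{1/2}\rho$ in the list $\delta_1,\delta_1^*,\dots,\delta_l,\delta_l^*$. For $\rho=\rho^*$ let $m_2(\rho)$ be the number of occurrences of $\mathrm{St}(\rho)$ in this list, plus the order of the pole of $L(s,\pi\times\rho^{-1})$ at $s=-\frac12$. In terms of a Langlands parameter, these numbers count the direct summands attached to $\nu^{1/2}\rho$ and to $\mathrm{St}(\rho)$. We do not use the Langlands correspondence.

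**Theorem 2.1.** *Let $n\geq2$. Suppose an irreducible representation $\Pi$ of $\mathrm{GSpin}(2n+1,k)$ has a split Bessel model for $\rho$. Then for every $\mu$:*

1. *$L^{\mathrm{PS}}(s,\Pi,\mu,\Lambda)=L(s,\Pi\times\mu)$.*
2. *The exceptional and subregular factors are given by table 1.*
3. *The regular and the exceptional factor do not depend on the split Bessel model.*

**Table 1.** Here $L_\rho=L(s,\nu^{1/2}\rho\mu)$, and $m_i$ stands for $m_i(\rho)$.

| Condition | $L^{\mathrm{PS}}_{\mathrm{ex}}$ | $L^{\mathrm{PS}}_{\mathrm{sreg}}$ |
|---|---|---|
| $\rho\neq\rho^*$ | $1$ | $L_\rho^{\min(1,m_1(\rho))}L_{\rho^*}^{\min(1,m_1(\rho^*))}$ |
| $\rho=\rho^*$, $m_1=m_2=0$ | $1$ | $1$ |
| $\rho=\rho^*$, $m_1=0$, $m_2\geq1$ | $1$ | $L_\rho$ |
| $\rho=\rho^*$, $m_1=1$, $m_2=0$ | $L_\rho$ | $1$ |
| $\rho=\rho^*$, all other cases | $L_\rho$ | $L_\rho$ |

The theorem gives $L(s,\mu\otimes M)$ for all $\mu$. By Mellin inversion it therefore determines $M$ as a space of functions.

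**Strategy of proof.** The representation $I$ has a unique Bessel functional for every $\rho$ (section 4), so we may work with $I$. After division by the expected factor, the zeta integrals generate an ideal of regular functions on $\mathfrak X\times\mathfrak X$. This ideal is invariant under a Weyl group of order eight, and on a fundamental domain it can be computed with the open cell (section 5). The table results from the behaviour of smaller ideals along one curve.

## 3 Representations of affine linear groups

In this section $n\geq1$ is arbitrary.

### 3.1 Root exchange

Let $U_0$ be generated by the $U_{\varepsilon_i+\varepsilon_j}$ with $i<j\leq n$. Modulo $U_0$, the group $\mathrm{GL}(n)U$ is the affine group $\mathrm{GL}(n)\ltimes k^n$. For $r\in\{1,2\}$ with $r\leq n$ define:

- $V_r$, generated by all positive root groups except the $U_{\varepsilon_i-\varepsilon_j}$ with $i<j\leq r+1$;
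- $X_r=\prod_{i\leq r<j\leq n}U_{\varepsilon_j-\varepsilon_i}$, the group of lower $(n-r)\times r$ blocks in $\mathrm{GL}(n)$;
- $Y_r$, generated by $U_0$, $X_r$ and the $U_{\varepsilon_i-\varepsilon_j}$ with $r<i<j\leq n+1$.

Both $V_r$ and $Y_r$ carry the character $\psi$ supported on the roots $\varepsilon_j-\varepsilon_{j+1}$ with $j>r$. Note that $Y_1=N$. For a smooth $G_n$-module $E$, the coinvariant space $E_{V_r,\psi}$ is a module for $\mathrm{GL}(r)\ltimes k^r$.

**Lemma 3.1.** *Let $p:E\to E_{V_r,\psi}$ be the projection. For $v\in E$, the function $p(xv)$ on $X_r$ is supported in a compact set depending only on an open subgroup that fixes $v$. The map $v\mapsto\int_{X_r}p(xv)\,dx$ induces an isomorphism of $\mathrm{GL}(r)$-modules*
$$E_{Y_r,\psi}\cong\nu^{r-n}\otimes E_{V_r,\psi}.$$

*Proof.* Let $x=uth$ be an Iwasawa decomposition in $\mathrm{GL}(n)$. If $p(xv)\neq0$, smoothness bounds $|t_j/t_{j+1}|$ for $r<j\leq n$, where $t_{n+1}=1$. Hence $|t_{r+1}\cdots t_n|$ is bounded. This is the largest absolute value of a maximal minor of the last $n-r$ rows, so $x$ is bounded.

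For $r\leq j\leq n$ let $R_j$ be generated by $U_0$, the $U_{\varepsilon_i-\varepsilon_m}$ with $r<i<m$, the rows $r+1,\dots,j$ of $X_r$, and the $U_{\varepsilon_i-\varepsilon_m}$ with $i\leq r$ and $m\geq j+2$. Then $R_r=V_r$ and $R_n=Y_r$. On the $(R_{j-1}\cap R_j,\psi)$-coinvariants, row $j$ of $X_r$ and the column $\prod_{i\leq r}U_{\varepsilon_i-\varepsilon_{j+1}}$ act with the Heisenberg commutation relation. By the Stone–von Neumann theorem this space is $C_c^\infty(k^r)\otimes E_0$, where the row acts by translations and the column by characters. Thus integration over the row induces an isomorphism $E_{R_j,\psi}\to E_{R_{j-1},\psi}$. Compose these maps. The twist is the Jacobian of conjugation on $X_r$. ∎

The first argument also shows that Whittaker functions have compact support on the lower unipotent subgroup of $\mathrm{GL}(n)$.

For a Whittaker functional $\lambda$ put $\lambda_r(v)=\int_{X_r}\lambda(xv)\,dx$. By the lemma, the functions $\lambda_r(gv)$ on $\mathrm{GL}(r)$ form the same space as the functions $|\det g|^{r-n}\lambda(gv)$. We write
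$$\varphi_v(a)=\lambda_1(e_1(a)v),\qquad F_v(g)=\lambda_2(gv),$$
and $\mathcal K$ for the space of all $\varphi_v$. The functions $|y|^{-1}F_v(\mathrm{diag}(y,1))$ also run through $\mathcal K$.

A Bessel functional is a Whittaker functional for $G'$, so the lemma applies to $\ell^\natural$. It shows that $M$ consists of the functions $|b|^{-3/2}\ell^\natural(e_2(b)v)$. These vanish for large $|b|$, uniformly in $\ell$.

### 3.2 Bessel functionals

Let $E$ have finite length and central character $\omega$, and let $\mathrm{wh}(E)$ be the dimension of its space of Whittaker functionals. Take the normalized Jacquet module for $\mathrm{GL}(1)\times G_{n-1}$, and then its Whittaker coinvariants in the second factor. This is a finite-dimensional $k^\times$-module $A(E)$. In the same way $\mathrm{GL}(2)\times G_{n-2}$ gives a $\mathrm{GL}(2)$-module $B(E)$ of finite length. These modules are zero if the rank is too small, and characters of $G_0$ count as generic.

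Let $\Delta(E)$ be the multiset of constituents of $\nu^{1/2}\otimes A(E)$. We view $E_{N,\psi}$ as a module for $e_1(k^\times)$.

**Lemma 3.2.**

1. *If $\mathrm{wh}(E)=0$, then $E_{N,\psi}$ is finite-dimensional with constituents $\Delta(E)$, and $\Delta(E)^*=\Delta(E)$.*
2. *If $\mathrm{wh}(E)=1$, the kernel of $E_{N,\psi}\to\mathcal K$ is finite-dimensional. Its constituents form a multiset $\Delta_\kappa=\Delta_\kappa^*$ contained in $\Delta(E)$. On each component of $\mathfrak X$, the Mellin transforms $\int\varphi(a)\rho^{-1}(a)\,d^\times a$ of the $\varphi\in\mathcal K$ form the fractional ideal generated by $1/D_{\Delta(E)-\Delta_\kappa}(\rho)$.*

*Proof.* The Bernstein–Zelevinsky filtration [BZ76, §5.12] of $E_{V_1,\psi}$ and lemma 3.1 give an exact sequence
$$0\to C_c^\infty(k^\times)^{\mathrm{wh}(E)}\to E_{N,\psi}\to\nu^{1/2}\otimes A(E)\to0,$$
because the normalizing character of the Jacquet module is $\nu^{n-1/2}$. The element $w$ acts on $E_{N,\psi}$ and conjugates $e_1(a)$ into $e_0(a)e_1(a)^{-1}$. So the constituents of the largest finite-dimensional submodule are stable under $*$. This proves 1.

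In case 2 the left term maps isomorphically onto $C_c^\infty(k^\times)\subseteq\mathcal K$, so the kernel embeds into the right term. Functions in $\mathcal K$ vanish for large $|a|$. Hence $\mathcal K$ has no non-zero finite-dimensional submodule, and the kernel is the largest finite-dimensional submodule.

The Mellin transform identifies an $\mathfrak o^\times$-isotypic part of $C_c^\infty(k^\times)$ with the ring of Laurent polynomials. It identifies the same part of $\mathcal K$ with a fractional ideal containing this ring. The quotient has the constituents in $\Delta(E)-\Delta_\kappa$ that lie on the given component. ∎

**Corollary 3.3.** *An irreducible $\Pi$ has a split Bessel model for $\rho$ if and only if $\Pi$ is generic or $\rho\in\Delta(\Pi)$.*

## 4 Induced representations

### 4.1 Jacquet modules

For an essentially square-integrable $\delta$ on $\mathrm{GL}(d)$, let $\delta^{[j]}$ be its $(d-j)$-th Bernstein–Zelevinsky derivative. This is a representation of $\mathrm{GL}(j)$, taken to be zero for $j>d$. If $\delta$ is the twist of the Steinberg representation by $\xi$, then $\delta^{[1]}=\nu^{(d-1)/2}\xi$. Otherwise $\delta^{[1]}=0$.

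We have $\mathrm{wh}(\delta\rtimes\sigma)=\mathrm{wh}(\sigma)$. The geometric lemma, in the form of [T95] and [K15], gives in the Grothendieck groups
$$A(\delta\rtimes\sigma)=A(\sigma)+\mathrm{wh}(\sigma)\big(\delta^{[1]}+\delta^{*[1]}\big),\tag{3}$$
$$\begin{aligned}B(\delta\rtimes\sigma)=B(\sigma)&+\big(\delta^{[1]}+\delta^{*[1]}\big)\times A(\sigma)\\&+\mathrm{wh}(\sigma)\big(\delta^{[2]}+\delta^{*[2]}+\delta^{[1]}\times\delta^{*[1]}\big).\end{aligned}\tag{4}$$
The last product in (4) is omitted when $d=1$.

By Casselman's criterion, the constituents of $A(\pi)$ and $B(\pi)$ have real part $\geq0$ for tempered $\pi$, and $>0$ for square-integrable $\pi$. For non-generic tempered $\pi$, lemma 3.2 thus forces $\Delta(\pi)=\emptyset$. By (3), representations induced from such a $\pi$ have no split Bessel functional. *From now on $\pi$ in (2) is generic.*

We use the following results of Shahidi [Sh81], [Sh90, theorem 3.5, corollary 3.6 and §7]; see [AS06] for the groups $G_n$. Identities hold up to monomials in $q^{-s}$.

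- If $\pi$ is the generic constituent of $\tau_1\times\dots\times\tau_j\rtimes\pi_0$ with cuspidal data, then $\gamma(s,\pi\times\mu)=\gamma(s,\pi_0\times\mu)\prod_i\gamma(s,\tau_i\mu)\gamma(s,\tau_i^*\mu)$. For tempered $\pi$, the numerator of this rational function is $L(s,\pi\times\mu)^{-1}$.
- For cuspidal $\pi_0$ and unitary $\mu$, the poles of $L(s,\pi_0\times\mu)$ lie on the imaginary axis. The product $L(s,\pi_0\times\mu)L(2s,\omega\mu^2)$ has at most a simple pole at $s=0$, and only if $\omega\mu^2=1$. Hence $L(s,\pi_0\times\mu)=1$, and $\gamma(s,\pi_0\times\mu)$ is a monomial.
- For $\omega=1$, the local coefficient of $\nu^s\delta\rtimes\pi$ is $C(s)=\gamma(s,\delta\times\pi^\vee)\gamma(2s,\delta,\mathrm{Sym}^2)$, and both factors are multiplicative. For self-dual square-integrable data the Plancherel measure is $C(s)C(-s)$.

**Lemma 4.1.** *For generic irreducible $\pi$, the function $\chi\mapsto\gamma(\frac12,\pi\times\chi^{-1})$ has divisor $\Delta(\pi)-\Delta(\pi)^*$. For $\Pi$ and $I$ as in (2),*
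$$L(\tfrac12,\Pi\times\chi^{-1})=1/D_{\Delta(I)}(\chi).$$

*Proof.* The divisor $\Delta-\Delta^*$ is additive and vanishes on non-generic representations by lemma 3.2. So it can be computed on $\tau_1\times\dots\times\tau_j\rtimes\pi_0$. By (3), only the characters among the $\tau_i$ contribute. Each contributes the divisor of $\gamma(\frac12,\tau_i/\chi)\gamma(\frac12,\tau_i^*/\chi)$. All other $\gamma$-factors are monomials, which proves the first claim.

For square-integrable $\pi$, Casselman's criterion shows that $\Delta(\pi)$ and $\Delta(\pi)^*$ are disjoint. So $\Delta(\pi)$ is the polar divisor of $L(\frac12,\pi\times\chi^{-1})$. Now use (3) and $L(s,\delta)=L(s,\delta^{[1]})$. ∎

### 4.2 Two reducibility statements

**Lemma 4.2.** *Let $\omega=1$, and let $\pi$ be generic and square-integrable with $\nu\notin\Delta(\pi)$. Then $\mathrm{St}\rtimes\pi$ has a non-generic direct summand $\pi_2$ such that $\mathrm{St}$ occurs in $B(\pi_2)$.*

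*Proof.* Up to a monomial,
$$C(s)=\gamma(s+\tfrac12,\pi)\,\gamma(s-\tfrac12,\pi)\cdot\gamma(2s+1,1)\,\gamma(2s,1)\,\gamma(2s-1,1).$$
The first two factors are finite and non-zero at $s=0$ by lemma 4.1. In the Tate factors a simple pole cancels a simple zero. So the Plancherel measure does not vanish at $0$, and $\mathrm{St}\rtimes\pi$ is reducible by the Knapp–Stein theorem [Si78]. It is unitary and has only one generic summand. By Frobenius reciprocity, every summand has $\mathrm{St}\otimes\pi$ in its Jacquet module. ∎

**Lemma 4.3.** *Suppose $m_1(\rho_0)\geq1$ for some $\rho_0=\rho_0^*$. Then $\Pi$ has no split Bessel model for any $\rho\neq\rho_0$.*

*Proof.* By a twist, $\rho_0=\omega=1$. Then $\nu^{1/2}$ occurs in the Langlands data of $\Pi$. By section 4.1 we may assume that the tempered part $\pi'$ is generic. Let $Q$ be the image of the intertwining operator
$$\mathcal A:\nu^{1/2}\rtimes\pi'\to\nu^{-1/2}\rtimes\pi'.$$
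The local coefficient $\gamma(s,\pi')\gamma(2s,1)$ has a pole at $s=\frac12$, since its first factor is finite and non-zero there. The relation $\lambda_s=C(s)\,\lambda_{-s}\circ\mathcal A(s)$ between the Whittaker functionals then shows that $Q$ is non-generic. So $\Delta(Q)$ is stable under $*$. By (3), all members of $\Delta(\nu^{1/2}\rtimes\pi')$ other than $1$ have real part $\geq\frac12$. Therefore $\Delta(Q)\subseteq\{1\}$.

The long intertwining operator with image $\Pi$ is a product of convergent operators of relative rank one [Sh81, §2], and one of them is induced from $\mathcal A$. Hence $\Pi$ is a subquotient of $\tau'\rtimes Q$, where $\tau'$ is a product of essentially square-integrable representations. So $\Pi$ is non-generic, and $\Delta(\Pi)\subseteq\{1\}$ by (3). Apply corollary 3.3. ∎

Since $Q$ embeds into $\nu^{-1/2}\rtimes\pi'$, we have $1\in\Delta(Q)$. Thus non-generic representations with a split Bessel model and $m_1\geq1$ exist in every rank.

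### 4.3 The open cell

Let $\delta_1,\dots,\delta_{l'}$ be the factors in (2) with positive real part. Put $\tau=\delta_{l'}^*\times\dots\times\delta_1^*$, a representation of some $\mathrm{GL}(d)$. It is of *Langlands type*, meaning that its exponents decrease. Write
$$\Delta(I)=\Delta_\tau+\Delta',$$
where $\Delta_\tau$ consists of the non-zero $\nu^{1/2}\delta_i^{*[1]}$ with $i\leq l'$. All members of $\Delta'$ have real part $\geq\frac12$.

For two representations of Langlands type, the Rankin–Selberg integrals generate the product of the $L$-factors of the pairs of inducing data [JPSS83, (8.4), (9.4)]. Moreover, by [JPSS83, (8.2)],
$$L(s,\delta\times\mathrm{St})=L(s+\tfrac12,\delta)L(s-\tfrac12,\delta),\tag{5}$$
except that the second factor is omitted when $\delta$ is a character.

Let $U_2$ be the upper unipotent subgroup of $\mathrm{GL}(2)$.

**Lemma 4.4.**

1. *On each component, $1/D_{\Delta_\tau}$ is the Mellin transform of a function in $\mathcal K$.*
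2. *Let $\sigma$ be a twist of $\mathrm{St}$, or $\sigma=\xi_1\times\xi_2$ with $\operatorname{Re}\xi_1\geq\operatorname{Re}\xi_2$. Then $L(s+\frac12,\tau\times\sigma)$ lies in the span of the integrals*
$$\int_{U_2\backslash\mathrm{GL}(2)}F_v(g)W(g)|\det g|^{s-1/2}dg,$$
*where $v\in I$ and $W$ is a $\psi^{-1}$-Whittaker function of $\sigma$.*

*Proof.* Suppose $d\geq1$, and let $P$ be the standard parabolic with Levi factor $\mathrm{GL}(d)\times G_{n-d}$. After conjugation by a Weyl element, $I$ is induced from the opposite parabolic, with $\tau$ on the first factor. On sections supported in the open cell, $\lambda$ is given by integration against $\psi^{-1}$ over the unipotent radical of $P$ [CS80]. Hence the restrictions to $\mathrm{GL}(d)$ of the Whittaker functions of $I$ include all functions
$$|\det g|^{n-d/2}\,W_\tau(g)\,\Phi((0,\dots,0,1)g).$$
Here $W_\tau$ is a Whittaker function of $\tau$, and $\Phi$ is a Schwartz function on $k^d$. Substituting these functions gives the Rankin–Selberg integrals for $\tau\times\rho^{-1}$ at $\frac12$. If $d\geq2$, it also gives those for $\tau\times\sigma$ at $s+\frac12$. For $d=0$, claim 1 is trivial.

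It remains to prove 2 for $d\leq1$. The action of $k^2$ allows us to multiply $F_v$ by any Schwartz function of $(0,1)g$. Choose one concentrated near $(0,1)$. The integral becomes a non-zero multiple of
$$\int\varphi(y)W(\mathrm{diag}(y,1))|y|^{s-1/2}d^\times y,$$
with arbitrary $\varphi\in\mathcal K$. For $d=1$ take $\varphi=\nu^{1/2}\tau\Phi$, which gives the integrals for $\sigma\times\tau$. For $d=0$ take $\varphi\in C_c^\infty(k^\times)$. ∎

Write $D=D_{\Delta(I)}$.

**Proposition 4.5.** *For every $\rho$, the space of Bessel functionals on $I$ is one-dimensional. It is spanned by*
$$\ell_\rho(v)=D(\rho)\int_{k^\times}\varphi_v(a)\rho^{-1}(a)\,d^\times a ,$$
*which is regular in $\rho$. Moreover $\ell_\rho\circ w=\epsilon(\rho)\ell_{\rho^*}$ for an invertible regular function $\epsilon$.*

*Proof.* By lemmas 3.2 and 4.4, $\Delta_\kappa\subseteq\Delta'$. Since $\Delta_\kappa$ is stable under $*$, it is empty. So $I_{N,\psi}=\mathcal K$, and $v\mapsto\ell_\rho(v)$ identifies each isotypic part of this module with the ring of Laurent polynomials. This gives the first claims. The last follows because $\ell_\rho\circ w$ and $\ell_{\rho^*}$ are regular families, non-zero for every $\rho$, that span the same line. ∎

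## 5 Zeta integrals in two variables

### 5.1 Unfolding

Put $\chi=\mu^{-1}\nu^{1/2-s}$ and $\Phi=\Phi_1\otimes\Phi_2$. Let $\zeta(v,\Phi)$ be $D(\chi)$ times the integral (1) for $\ell=\ell_\rho$. Write $K=\mathrm{SL}(2,\mathfrak o)$ and $(h\Phi_i)(x)=\Phi_i(xh)$. The Iwasawa decomposition gives
$$\zeta(v,\Phi)=D(\chi)\int_{K\times K}\mathcal M(hv)\,T_1(h_1\Phi_1)\,T_2(h_2\Phi_2)\,dh,\tag{6}$$
where
$$\mathcal M(v)=\int\ell_\rho^\natural(e_2(b)v)\chi^{-1}(b)|b|^{-1}d^\times b,$$
$$T_1(\Phi_1)=\int\Phi_1(0,a)\,\tfrac{\nu\rho}{\chi}(a)\,d^\times a,\qquad T_2(\Phi_2)=\int\Phi_2(0,c)\,\tfrac{\nu\rho^*}{\chi}(c)\,d^\times c .$$
The Tate integrals $T_1$ and $T_2$ have denominators
$$u_1=L(1,\rho/\chi)^{-1},\qquad u_2=L(1,\rho^*/\chi)^{-1}.$$
They are regular when the Schwartz function vanishes at the origin.

On a component of $\mathfrak X\times\mathfrak X$ we use the coordinates $\alpha=\chi(\varpi)^{-1}$ and $\beta=\rho(\varpi)^{-1}$. Then (6) is a formal Laurent series in $\alpha$ with coefficients in $\mathbb C[\beta^{\pm1}]$. With $\Phi^w=\Phi_2\otimes\Phi_1$, proposition 4.5 gives
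$$\epsilon(\rho)\,\zeta(v,\Phi)(\chi,\rho^*)=\zeta(wv,\Phi^w)(\chi,\rho).\tag{7}$$

Now let $\operatorname{Re}\chi<\operatorname{Re}\rho\ll0$. In this range the usual majorization of Whittaker functions makes the following integrals absolutely convergent. Insert the definition of $\ell_\rho$ and use $X_1X'=X_2U_{\varepsilon_2-\varepsilon_1}$ to obtain
$$\mathcal M(v)=D(\rho)\iiint F_v\!\left(\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)\left(\begin{smallmatrix}a&0\\0&b\end{smallmatrix}\right)\right)\rho^{-1}(a)\chi^{-1}(b)|b|^{-1}\,dx\,d^\times a\,d^\times b .$$
Put $\Phi'(a,b)=\Phi_1(b,a)$ and consider the Godement section for the lower Borel subgroup
$$f(g)=(\nu^{1/2}\chi^{-1})(\det g)\int\Phi'((a,0)g)\,\tfrac{\nu\rho}{\chi}(a)\,d^\times a .$$
The integral over $h_1$ in (6) equals $D(\rho)\int_{\mathrm{GL}(2)}F_{(1,h_2)v}(g)f(g)|\det g|^{-1/2}dg$. Integrating first over $U_2$ gives
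$$\zeta(v,\Phi)=D(\chi)D(\rho)\int_KT_2(h_2\Phi_2)\,\Psi(F_{(1,h_2)v},\Phi_1)\,dh_2,\tag{8}$$
where
$$\Psi(F,\Phi_1)=\int_{U_2\backslash\mathrm{GL}(2)}F(g)W_{\Phi_1}(g)|\det g|^{-1/2}dg$$
and $W_{\Phi_1}$ is the Jacquet integral of $f$. Let a tilde denote the Fourier transform in the second variable. For $g\in\mathrm{SL}(2)$,
$$W_{\Phi_1}(\mathrm{diag}(y,1)g)=|y|^{1/2}\int\widetilde{g\Phi'}(ya,a^{-1})\,\chi^{-1}(ya)\rho(a)\,d^\times a .\tag{9}$$

We recall two standard facts, see [JL70, §3] and [L20, §3]. Let $\mathcal L$ be the curve $\chi=\nu\rho$, which is the divisor of $u_1$.

- **(W1)** The function $W_{\Phi_1}$ is regular in $(\chi,\rho)$. Interchanging $\chi$ and $\rho$ amounts to replacing $\Phi'$ by its symplectic Fourier transform.
- **(W2)** The functions $W_{\Phi_1}$ with $\Phi_1(0)=0$ are the Whittaker functions of $\chi^{-1}\times\rho^{-1}$. On $\mathcal L$ they are those of $\mathrm{St}(\nu^{-1/2}\rho^{-1})$. There (9) is $|y|^{1/2}\rho^{-1}(y)$ times a Schwartz function on $k$ that does not depend on $\rho$.

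Let $C$ be the multiset of central characters of the constituents of $\nu^{1/2}\otimes B(I)$.

**Lemma 5.1.** *The function $D_C(\chi\rho)D(\chi)D(\rho)\Psi(F_v,\Phi_1)$ is regular. If $\Phi_1(0)=0$, the restriction of $D_C(\chi\rho)D(\rho)\Psi(F_v,\Phi_1)$ to $\mathcal L$ is regular. If $I=I_1\oplus I_2$ with $\mathrm{wh}(I_2)=0$, then $C$ may be formed with $I_1$ in place of $I$.*

*Proof.* The last claim holds because $I$ and $I_1$ have the same Whittaker functions.

Fix a component. We may assume that the central $\mathfrak o^\times$ acts on $F=F_v$ by the one character for which $\Psi$ can be non-zero. Translation of $F$ by the central element $\varpi$ multiplies $\Psi$ by $(\nu\chi\rho)(\varpi)$. The $k^2$-coinvariants of $\nu^{2-n}\otimes I_{V_2,\psi}$ are $\nu\otimes B(I)$. So, up to a unit, multiplying $\Psi$ by $D_C(\chi\rho)$ amounts to applying a polynomial in $\varpi$ that kills the relevant part of these coinvariants.

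After this operation $F$ is a sum of functions $(\psi((0,1)gy)-1)F'(g)$ with column vectors $y\in k^2$. So $F$ vanishes unless $(0,1)g$ lies in a compact subset of $k^2\setminus\{0\}$. By (9), $\Psi$ is then a finite sum of integrals
$$\iint\varphi(ab)\,\phi_1(a)\phi_2(b)\,\chi^{-1}(a)\rho^{-1}(b)\,d^\times a\,d^\times b$$
with $\varphi\in\mathcal K$. We may take each $\phi_i$ either in $C_c^\infty(k^\times)$ or equal to $1_{\mathfrak o}$.

The space $\mathcal K$ is stable under multiplication by Schwartz functions on $k$. So if one $\phi_i$ lies in $C_c^\infty(k^\times)$, the integral has denominator $D(\chi)$ or $D(\rho)$. If both equal $1_{\mathfrak o}$, it vanishes unless $\chi=\rho$ on $\mathfrak o^\times$. In that case it equals
$$\sum_{i,j\geq0}c_{i+j}\alpha^i\beta^j=\frac{\alpha c(\alpha)-\beta c(\beta)}{\alpha-\beta},$$
where $c(\alpha)=\sum_{i\geq0}c_i\alpha^i$ is the Mellin transform of $1_{\mathfrak o}\varphi$. After multiplication by $D(\chi)D(\rho)$, the numerator is an antisymmetric Laurent polynomial. It is thus divisible by $\alpha-\beta$.

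For the second claim use (W2) instead of (9). One obtains Mellin transforms at $\rho$ of elements of $\mathcal K$. ∎

**Proposition 5.2.** *Every $\zeta(v,\Phi)$ is a regular function on $\mathfrak X\times\mathfrak X$.*

*Proof.* By (8) and lemma 5.1, the series $\zeta(v,\Phi)$ becomes a Laurent polynomial after multiplication by $u_2D_C(\chi\rho)$. This multiplier is a non-zero polynomial in $\alpha\beta$. By (7), the same holds for a non-zero polynomial in $\alpha/\beta$. Two such polynomials have no common factor in the factorial ring $\mathbb C[\alpha^{\pm1},\beta^{\pm1}]$. ∎

### 5.2 The ideals

On each component let $J$ be the ideal generated by all $\zeta(v,\Phi_1\otimes\Phi_2)$. For $i=1,2$ let $J_i$ be generated by those with $\Phi_i(0)=0$. Let $J_0$ be generated by those with $\Phi_1(0)=\Phi_2(0)=0$.

By (6), $J_0$ is generated by the functions $D(\chi)\mathcal M(v)$; to obtain these, take both $\Phi_i$ concentrated near $(0,1)$. In particular $J_0$ contains $D(\chi)D(\rho)\Psi(F_v,\Phi_1)$ whenever $\Phi_1(0)=0$.

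The difference of $\Phi_i(x)$ and $\Phi_i(cx)$ vanishes at the origin, and this scaling multiplies $T_i$ by a character of $c$. Hence
$$u_1J\subseteq J_1,\qquad u_2J\subseteq J_2,\qquad u_1J_2+u_2J_1\subseteq J_0.\tag{10}$$

The ideals have the following symmetries.

- By (7), the map $(\chi,\rho)\mapsto(\chi,\rho^*)$ preserves $J$ and $J_0$, and interchanges $J_1$ and $J_2$.
- By (8) and (W1), the map $(\chi,\rho)\mapsto(\rho,\chi)$ preserves $J$ and $J_2$. Note that $T_2$ depends only on $\chi\rho$.
- Consequently $(\chi,\rho)\mapsto(\rho^*,\chi^*)$ preserves $J_1$.

**Proposition 5.3.** *$J$ is the unit ideal.*

*Proof.* By the symmetries, it suffices to show that $J$ has no zero at a point with $\operatorname{Re}\chi\leq\operatorname{Re}\rho\leq0$. There $\sigma=\chi^{-1}\times\rho^{-1}$ is of Langlands type. Restrict to the curve $(\chi\nu^{-s},\rho\nu^{-s})$. By (W2) and lemma 4.4, the restriction of $J_0$ contains
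$$D(\chi\nu^{-s})D(\rho\nu^{-s})L(s+\tfrac12,\tau\times\sigma)=D_{\Delta'}(\chi\nu^{-s})D_{\Delta'}(\rho\nu^{-s}).$$
This is non-zero at $s=0$, since the members of $\Delta'$ have positive real part. ∎

### 5.3 The Steinberg curve

The *order* of an ideal along a curve, at a given point, is the least order of vanishing of the restrictions of its elements.

**Proposition 5.4.** *Fix a point $(\nu\rho_1,\rho_1)$ of $\mathcal L$, and put $m_i=m_i(\rho_1)$.*

1. *The order of $J_1$ along $\mathcal L$ is $m_1$.*
2. *Let $\rho_1=\rho_1^*$. The order of $J_0$ along $\mathcal L$ is $m_1$ if $m_2=0$, and is larger than $m_1$ if $m_2\geq1$.*
3. *Let $\rho_1=\rho_1^*$ and $m_1\geq1$. Then every element of $J_0$ vanishes at the point, and so does its partial derivative in $\rho$.*

*Proof. Upper bounds.* By (W2), lemma 4.4 and (5), the restriction of $J_0$ to $\mathcal L$ contains
$$D_{\Delta'}(\nu\rho)\,D_{\Delta'}(\rho)\prod_iL(0,\nu^{-1/2}\delta_i^*/\rho)^{-1},\tag{11}$$
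where $i\leq l'$ runs over the indices for which $\delta_i$ is a character.

Suppose $\operatorname{Re}\rho_1\leq-\frac12$. The second factor of (11) is non-zero at $\rho_1$. The first can vanish only because of unitary characters among the $\delta_i,\delta_i^*$. So (11) has order exactly $m_1$, and $J_1$ has order at most $m_1$. The symmetry $(\chi,\rho)\mapsto(\rho^*,\chi^*)$ acts on $\mathcal L$ by $\rho\mapsto\nu^{-1}\rho^*$ and preserves $J_1$ and $m_1$. So this bound holds for all $\rho_1$.

Suppose $\rho_1=\rho_1^*$, so that $\operatorname{Re}\rho_1=0$. Only the first factor of (11) can vanish. By (3) and lemma 4.1 its order is $m_1+m_2$. So $J_0$ has order at most $m_1+m_2$.

*Deformation.* Put $I_z=\nu^{z_1}\delta_1\times\dots\times\nu^{z_l}\delta_l\rtimes\pi$. The unitary $\delta_i$ may be permuted. If $\rho_1=\rho_1^*$, place those isomorphic to $\mathrm{St}(\rho_1)$ last and keep their $z_i$ equal to zero. Let $\Omega$ be the set of values of the remaining variables for which the inequalities in (2) hold. It is closed, and $0$ lies in the closure of its interior.

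Realize all $I_z$ on one space, with a nowhere vanishing Whittaker functional that is entire in $z$ [CS80]. Expand $\zeta_z(v,\Phi)$ as a formal series in $\alpha$ and $\beta$. By the uniformity in lemma 3.1, each coefficient is a finite combination of values of Whittaker functions, and so is entire in $z$. For each $z\in\Omega$ almost all coefficients vanish, by proposition 5.2. By Baire's theorem, almost all vanish on an open set, hence identically. So $\zeta_z(v,\Phi)$ is holomorphic in $(z,\chi,\rho)$.

We call $z\in\Omega$ *general* if it avoids a suitable countable union of proper affine hyperplanes. General points accumulate at $0$.

*Lower bounds.* Let $\Phi_1(0)=0$. By (8) and lemma 5.1,
$$\zeta_z(v,\Phi)|_{\mathcal L}=\frac{D(\nu\rho)}{u_2\,D_C(\nu\rho^2)}\cdot(\text{a regular function}),\tag{12}$$
where $D$ and $C$ belong to $I_z$. If also $\Phi_2(0)=0$, the factor $u_2$ can be omitted.

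Let $\xi$ be one of the $m_1$ entries $\delta_i$ or $\delta_i^*$ equal to $\nu^{1/2}\rho_1$. It deforms to $\nu^{\pm z_i}\xi$, so $D(\nu\rho)$ vanishes at $\rho=\nu^{\pm z_i}\rho_1$. At this point $\nu\rho^2$ depends on $z_i$ through $\nu^{\pm2z_i}$. By (4), every member of $C$ depends on $z_i$ at most through $\nu^{\pm z_i}$, because $\delta_i$ is a character. Thus for general $z$ the denominator in (12) is non-zero there.

We obtain $m_1$ distinct zeros of (12), different from $\rho_1$, that tend to $\rho_1$ as $z\to0$. By Hurwitz's theorem the order at $z=0$ is at least $m_1$. This proves 1, and also 2 for $m_2=0$.

Now let $\rho_1=\rho_1^*$, $m_2\geq1$ and $\Phi_1(0)=\Phi_2(0)=0$. By a twist, $\rho_1=\omega=1$. We claim that (12) also vanishes at $\rho=1$ for general $z$. This additional zero then completes the proof of 2.

Let $t$ be the number of $\delta_i$ isomorphic to $\mathrm{St}$, and let $t_0$ be the multiplicity of $\nu$ in $\Delta(\pi)$. Then $D(\nu\rho)$ has order $m_2=2t+t_0$ at $\rho=1$. The order of $D_C(\nu\rho^2)$ is the number of constituents of $B(I_z)$ with trivial central character. By (4), a constituent whose central character is independent of $z$ comes from one of the following:

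- $B(\pi)$;
- a product $\delta_i^{[1]}\times\delta_i^{*[1]}$, where $\delta_i$ is not a character;
- a product of two characters, each in $A(\pi)$ or equal to $\mathrm{St}^{[1]}=\nu^{1/2}$;
- one of the $2t$ copies of $\mathrm{St}$.

The first three kinds have positive real part. So $D_C(\nu\rho^2)$ has order $2t$, and the claim follows if $t_0\geq1$.

If $t_0=0$, then $t\geq1$ and $\delta_l=\mathrm{St}$. By lemma 4.2 and (4), $I_z$ has a non-generic summand $I_2$ with $\mathrm{St}$ in $B(I_2)$. By the last assertion of lemma 5.1 we may remove it. This lowers the order of the denominator below $2t$, and the claim follows again.

*The derivative.* In the situation of 3, some $\delta_i$ equals $\nu^{1/2}\rho_1$. Let $\Phi_1(0)=\Phi_2(0)=0$. We have seen that for general $z$ the function $\zeta_z(v,\Phi)$ vanishes at $(\nu^{1+z_i}\rho_1,\nu^{z_i}\rho_1)$, for all $v$. By (7) it also vanishes at $(\nu^{1+z_i}\rho_1,\nu^{-z_i}\rho_1)$. These two points have the same first coordinate. Letting $z\to0$ proves 3. ∎

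## 6 Main results

*Proof of theorem 2.1.* Write $\Pi$ as a quotient of $I$ as in (2). By proposition 4.5, a non-zero Bessel functional of $\Pi$ pulls back to a non-zero multiple of $\ell_\rho$. By lemma 4.1, up to this constant,
$$Z^{\mathrm{PS}}(s,v,\Phi,\mu)=L(s,\Pi\times\mu)\cdot\zeta(v,\Phi)(\mu^{-1}\nu^{1/2-s},\rho).$$
By proposition 5.2 all these series are rational, so the integrals converge for $\operatorname{Re}s\gg0$. Their span is a module over $\mathbb C[q^{\pm s}]$, and it contains $1$ because $M\supseteq C_c^\infty(k^\times)$.

Schwartz functions vanishing at the origin of $k^2\times k^2$ are sums of tensors with $\Phi_1(0)=0$ or $\Phi_2(0)=0$. Hence, with $\rho$ fixed, the restrictions of the ideals
$$J,\qquad J_1+J_2,\qquad J_0$$
are generated by the quotients of $L^{\mathrm{PS}}$, $L^{\mathrm{PS}}_{\mathrm{reg}}$ and $L(s,\mu\otimes M)$ by $L(s,\Pi\times\mu)$. Proposition 5.3 now proves 1.

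For 2 we compute the orders of $J_1+J_2$ and $J_0$ along the curve where $\rho$ is fixed. We work in the local ring of a point. By (10), both ideals are trivial where $u_1u_2\neq0$. Note that $u_1=L_\rho^{-1}$ and $u_2=L_{\rho^*}^{-1}$.

*The case $\rho\neq\rho^*$.* At $\chi=\nu\rho$ the function $u_2$ is a unit. By (10), $J_2$ is the unit ideal and $J_0=J_1$ contains $u_1$. By proposition 5.4, $J_1$ is a proper ideal exactly when $m_1(\rho)\geq1$. Its order is then one. The point $\chi=\nu\rho^*$ is symmetric. This gives the first row of the table.

*The case $\rho=\rho^*$.* At $\chi=\nu\rho$ use the local coordinates $(x,y)\mapsto(\nu^{1+x}\rho,\nu^y\rho)$. Up to units, $u_1=x-y$ and $u_2=x+y$, and we need the orders along $y=0$. By (10), proposition 5.4 and symmetry,
$$J_1=(u_1,u_2^{m_1}),\qquad J_2=(u_2,u_1^{m_1}).$$
So $J_1+J_2$ has order $\min(1,m_1)$, which gives the exceptional factor.

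By (10), $J_0$ contains $u_1u_2$, so its order is at most two. Let $c$ be the order of $J_0$ along $u_1=0$. By symmetry it is also the order along $u_2=0$. Proposition 5.4 gives the following cases.

- If $m_1=m_2=0$, then $c=0$ and $J_0$ is the unit ideal.
- If $m_1=0$ and $m_2\geq1$, then $J_0$ is proper and contains $u_1$ by (10). Its order is one.
- If $m_1=1$ and $m_2=0$, then $c=1$, so some element of $J_0$ has a non-zero linear term. By proposition 5.4(3) this term is a multiple of $x$. The order is one.
- In all other cases $c\geq2$. The linear term of any element of $J_0$ is then a multiple of both $u_1$ and $u_2$, hence zero. The order is two.

Subtracting $\min(1,m_1)$ gives the subregular factors in table 1.

Finally, suppose the exceptional factor is non-trivial for some $\rho$. Then $\rho=\rho^*$ and $m_1(\rho)\geq1$, so by lemma 4.3 there is no other split Bessel model. This proves 3 for the exceptional factor. Together with 1 it proves 3 for the regular factor. ∎

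**Remark 6.1.** For $n=2$, table 1 reproduces table 1 of [RW18], and for generic $\Pi$ it gives theorem C of [L20]. In the notation of [RW17], with $\rho=\sigma$, type VIc has $(m_1,m_2)=(1,1)$ and type VId has $(m_1,m_2)=(2,0)$. Both therefore have the subregular factor $L(s,\nu^{1/2}\sigma)$, as in [RW18]. The table of regular factors in the arXiv version of [RW17] omits this factor for these two types.

**Corollary 6.2.** *Let $\Pi$ be an irreducible generic representation of $G$, and let $\sigma$ be an irreducible, generic, non-cuspidal representation of $\mathrm{GL}(2,k)$ with central character $\omega_\sigma$. Consider the Rankin–Selberg integrals*
$$\int_K\int_{k^\times}\Phi_2((0,c)h)\,(\omega\omega_\sigma\nu^{2s})(c)\,d^\times c\int_{U_2\backslash\mathrm{GL}(2)}F_{(1,h)v}(g)W(g)|\det g|^{s-1}dg\;dh,$$
*where $W$ runs through the Whittaker model of $\sigma$. For $\sigma=\xi_1\times\xi_2$ their $L$-factor is $L(s,\Pi\times\xi_1)L(s,\Pi\times\xi_2)$. For $\sigma=\mathrm{St}(\eta)$ it is*
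$$L(s+\tfrac12,\Pi\times\eta)\,L(s-\tfrac12,\Pi\times\eta)\Big/\prod_\xi L(s-\tfrac12,\xi\eta),$$
*where $\xi$ runs over the characters in the list $\delta_1,\delta_1^*,\dots,\delta_l,\delta_l^*$.*

*Proof.* The representations $\Pi$ and $I$ have the same Whittaker functions. By (8), the integrals are the functions $\zeta(v,\Phi)/D(\chi)D(\rho)$ restricted to a curve. In the first case the curve is $(\chi,\rho)=(\xi_1^{-1}\nu^{1/2-s},\xi_2^{-1}\nu^{1/2-s})$ and $\Phi_1$ is arbitrary; apply proposition 5.3. In the second case the curve is $\mathcal L$ with $\rho=\eta^{-1}\nu^{-s}$, and $\Phi_1(0)=0$; apply proposition 5.4(1). ∎

These are the factors of the tensor product of the Langlands parameters. For $n=2$ the corollary is [LPSZ21, theorem 8.9(i)] together with [L20, theorem A].

## References

[AS06] M. Asgari and F. Shahidi, *Generic transfer for general spin groups.* Duke Math. J. 132 (2006).

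[BZ76] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field.* Russ. Math. Surveys 31:3 (1976).

[CS80] W. Casselman and J. Shalika, *The unramified principal series of $p$-adic groups II. The Whittaker function.* Compositio Math. 41 (1980).

[C21] Y. Cheng, *On the Rankin–Selberg $L$-factors for $\mathrm{SO}_5\times\mathrm{GL}_2$.* arXiv:2112.04311.

[CPS17] J. Cogdell and I. Piatetski-Shapiro, *Derivatives and $L$-functions for $GL_n$.* In: Representation theory, number theory, and invariant theory, Progr. Math. 323 (2017).

[GPSR97] D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, *$L$ functions for the orthogonal group.* Mem. Amer. Math. Soc. 128 (1997).

[GRS99] D. Ginzburg, S. Rallis and D. Soudry, *On a correspondence between cuspidal representations of $\mathrm{GL}_{2n}$ and $\widetilde{\mathrm{Sp}}_{2n}$.* J. Amer. Math. Soc. 12 (1999).

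[ILM17] A. Ichino, E. Lapid and Z. Mao, *On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups.* Duke Math. J. 166 (2017).

[JL70] H. Jacquet and R. Langlands, *Automorphic forms on $\mathrm{GL}(2)$.* Lecture Notes in Math. 114 (1970).

[JPSS83] H. Jacquet, I. Piatetskii-Shapiro and J. Shalika, *Rankin–Selberg convolutions.* Amer. J. Math. 105 (1983).

[K15] Y. Kim, *Strongly positive representations of $GSpin_{2n+1}$ and the Jacquet module method.* Math. Z. 279 (2015).

[L20] D. Loeffler, *On local zeta-integrals for $\mathrm{GSp}(4)$ and $\mathrm{GSp}(4)\times\mathrm{GL}(2)$.* arXiv:2011.15106.

[LPSZ21] D. Loeffler, V. Pilloni, C. Skinner and S. L. Zerbes, *Higher Hida theory and $p$-adic $L$-functions for $\mathrm{GSp}(4)$.* Duke Math. J. 170 (2021).

[PS97] I. Piatetskii-Shapiro, *$L$-functions for $\mathrm{GSp}_4$.* Pacific J. Math. 181 (1997).

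[RS16] B. Roberts and R. Schmidt, *Some results on Bessel functionals for $\mathrm{GSp}(4)$.* Documenta Math. 21 (2016).

[RW17] M. Rösner and R. Weissauer, *Regular poles for spinor $L$-series attached to split Bessel models of $\mathrm{GSp}(4)$.* arXiv:1711.07409.

[RW18] M. Rösner and R. Weissauer, *Spinor Euler factors for $\mathrm{GSp}(4)$ in the subregular case.* arXiv:1810.09419.

[Sh81] F. Shahidi, *On certain $L$-functions.* Amer. J. Math. 103 (1981).

[Sh90] F. Shahidi, *A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups.* Ann. of Math. 132 (1990).

[Si78] A. Silberger, *The Knapp–Stein dimension theorem for $p$-adic groups.* Proc. Amer. Math. Soc. 68 (1978).

[T95] M. Tadić, *Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups.* J. Algebra 177 (1995).

[W17] R. Weissauer, *Exceptional poles of local $L$-functions for $GSp(4)$ with respect to split Bessel models.* arXiv:1712.06370.

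[X25] Y. Xin, *Explicit formulas for the Bessel models: odd general spin groups.* arXiv:2509.03278.

[Y25a] P. Yan, *Uniqueness of Bessel models for GSpin groups.* arXiv:2503.20116.

[Y25b] P. Yan, *Rankin–Selberg integrals for GSpin groups with application to the global Gan–Gross–Prasad conjecture.* arXiv:2508.09066.
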